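\documentclass[11pt, a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools,mathrsfs,stmaryrd,centernot}
\usepackage{hyperref}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newenvironment{claimproof}{\begin{proof}[Proof of Claim]\renewcommand{\qedsymbol}{$\underset{\textsc{claim}}{\square}$}}{\end{proof}}

\newcommand{\doag}{\ensuremath{\mathsf{DOAG}}}
\newcommand{\rcf}{\ensuremath{\mathsf{RCF}}}
\DeclareMathOperator{\longpart}{Long}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\scl}{scl}
\DeclareMathOperator{\tp}{tp}
\newcommand{\wort}{\mathrel{\perp^{\!\!\mathrm{w}}}}
\newcommand{\nwort}{\mathrel{{\centernot\perp}^{\!\!\mathrm{w}}}}
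\newcommand{\proves}{\vdash}
\newcommand{\invtypes}{S^{\mathrm{inv}}}
\newcommand{\monster}{\mathfrak U}
\newcommand{\monsterbis}{\mathfrak V}
\newcommand{\monsterlin}{\monster_{\mathrm{lin}}}
\newcommand{\domeq}{\mathrel{\sim_\mathrm{D}}}
\newcommand{\doms}{\mathrel{\ge_\mathrm{D}}}
\newcommand{\restr}{\upharpoonright}
\newcommand{\invext}{\mid}
\newcommand{\invtilde}{\operatorname{\widetilde{Inv}}(\monster)}
\newcommand{\invtildeof}[1]{\operatorname{\widetilde{Inv}}({#1})}
\newcommand{\pfin}{\mathscr P_{<\omega}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\set}{\{}{\}}
\DeclarePairedDelimiter{\class}{\llbracket}{\rrbracket}
\renewcommand{\phi}{\varphi}

\title[Domination in o-minimal expansions of ordered groups]{A short proof of the decomposition theorem for domination in o-minimal expansions of ordered groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

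\begin{document}

\begin{abstract}
And\'ujar Guerrero, Eleftheriou and Mennuni proved that the domination poset of a non-linear semi-bounded o-minimal structure is the product of the domination poset of an interval carrying a field with a semilattice of finite sets of $1$-types, and that compatibility with the Morley product transfers from the interval to the whole structure. We give a short proof of their theorem. It uses no structure theory of semi-bounded sets, and it applies to every interval in every o-minimal expansion of an ordered group.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
The \emph{domination poset} $\invtilde$ of a monster model $\monster=(U,\ldots)$ records when one invariant type determines another with the help of a small amount of extra information. It originates in the study of algebraically closed valued fields in~\cite{hhm}, and was investigated for arbitrary theories in~\cite{invbar}. Mennuni~\cite{dominomin} computed it in those o-minimal theories where all invariant types are domination-equivalent to Morley products of $1$-types. He showed that these include the theories \doag{} of divisible ordered abelian groups and \rcf{} of real closed fields.

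And\'ujar Guerrero, Eleftheriou and Mennuni~\cite{aem} then treated the \emph{semi-bounded} structures, in which a field may be definable on a bounded interval $R$ but not on the whole line. Their main theorem splits $\invtilde$ into a factor computed in $R$ and a factor generated by `long' $1$-types. Its proof has three components. An orthogonality theorem is derived from Eleftheriou's decomposition of definable sets into long cones~\cite{el}. The long part of a type is moved to the linear reduct, where it is analysed by quantifier elimination~\cite{lp} and by~\cite[Proposition~2.18]{dominomin}. Finally, the resulting witnesses of domination are combined through a theory of `extremal witnesses'.

In this paper we obtain the decomposition without cones, quantifier elimination or extremal witnesses. The proof rests on textbook o-minimality and on the formal properties of invariant types, and quotes no result of~\cite{aem}.

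\subsection{Semi-bounded structures and short closure}
Let $\monster$ be an o-minimal expansion of an ordered group. Its \emph{linear reduct} $\monsterlin$ retains the ordered group and the $\emptyset$-definable partial endomorphisms, that is, additive maps on intervals centred at $0$. The structure $\monster$ is \emph{linear}~\cite{lp} if it has the same definable sets as $\monsterlin$. It is \emph{semi-bounded}~\cite{ed} if its definable sets are generated by those of $\monsterlin$ together with the bounded ones.

Given an interval $R$, the \emph{short closure} of a set $A$ is $\scl(A)=\dcl(AR)$, where $R$ is evaluated in a larger monster model. A $1$-type over $U$ is \emph{long} if it is not realised in $\scl(U)$, and $\longpart(\monster)$ is the set of domination-equivalence classes of long invariant $1$-types. The short closure was introduced in~\cite{el}; the description we take as a definition, and the set $\longpart(\monster)$, are those of~\cite[Section~5]{aem}.

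\subsection{Results}
We prove the following.

\begin{thm*}[\ref{thm:main} and~\ref{thm:linear}]
Let $\monster$ be a monster model of an o-minimal expansion of \doag, and let $R$ be an interval, with induced structure $\mathcal R$. Then, as posets,
\[
\invtilde\cong\invtildeof{\mathcal R(\monster)}\times(\pfin(\longpart(\monster)),\supseteq).
\]
If the Morley product respects domination in $\mathcal R(\monster)$, then it does so in $\monster$, and the isomorphism is one of monoids, the operation on the second factor being union. The second factor is a quotient of the domination monoid of $\monsterlin$.
\end{thm*}

The main theorem of~\cite{aem}, Theorem~5.8 there, is the case in which $\monster$ is semi-bounded and $\mathcal R$ expands a real closed field. We need neither assumption.

Two observations carry the proof. The first is that $\scl(U)$ is an \emph{open} subgroup. By a continuity argument, it follows that if $c$ is $\scl$-independent over $U$, then $\dcl(Uc)$ consists of few cosets of $U$ (Lemma~\ref{lem:index}). The second is that an invariant type $q$ with this property is dominated by $p$ as soon as $p$ dominates all the $1$-types that $q$ does (Proposition~\ref{prop:criterion}). The witness is simply the restriction of $q\otimes p$ to a small set.

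The plan of splitting a type into two orthogonal parts comes from~\cite{aem}, as do the statements of Lemmas~\ref{lem:orth} and~\ref{lem:split} in the semi-bounded case. Lemma~\ref{lem:index} is a weak substitute for the affineness of definable functions on long intervals and cones~\cite{pet,el}. The idea that changing parameters should change a function by an element of $U$ appears, for terms of a linear theory, in the proof of~\cite[Theorem~2.23]{aem}. Trapping a point between a small set and another realisation of its cut is the mechanism behind the idempotency of $1$-types in~\cite[Corollary~2.4]{dominomin}. Other debts are recorded where they occur.

\subsection*{Structure of the paper.}
Section~\ref{sec:dom} contains the preliminaries and the criterion for domination. Section~\ref{sec:orth} studies $\scl$-independent tuples. The theorem is deduced in Section~\ref{sec:main}.

\section{Domination}\label{sec:dom}

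\subsection{Preliminaries}
Fix a complete o-minimal theory $T$ expanding \doag{} and a model $\monster=(U,\ldots)$ that is $\kappa$-saturated and $\kappa$-strongly homogeneous, for a strong limit $\kappa>\abs T$. \emph{Small} means of size less than $\kappa$. Types over $U$ are realised in a larger monster model $\monsterbis=(V,\ldots)$, where we also evaluate definable sets. Tuples are finite and may be empty. \emph{Independent}, without qualification, refers to the pregeometry $\dcl$, which coincides with algebraic closure.

A type $p$ over $U$ is \emph{$A$-invariant} if, for each $\phi(x,w)$ over $A$, whether $\phi(x,d)\in p$ depends only on $\tp(d/A)$. We write $\invtypes(U)$ for the set of types that are $A$-invariant for some small $A\subseteq U$. Such a $p$ has a unique $A$-invariant extension $p\invext B$ to any $B\supseteq U$: it contains $\phi(x,b)$ if and only if $\phi(x,d)\in p$, for $d\equiv_A b$ in $U$. The \emph{Morley product} $p(x)\otimes q(y)$ is $\tp(ab/U)$, where $b\models q$ and $a\models p\invext Ub$. Two types $p(x),q(y)$ over the same set are \emph{weakly orthogonal}, written $p\wort q$, if $p(x)\cup q(y)$ is complete.

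\begin{defin}
For $p(x),q(y)\in\invtypes(U)$, we write $p\doms q$, and say that $p$ \emph{dominates} $q$, if there is a \emph{witness}: a complete type $r(x,y)$ over a small $A\subseteq U$, extending $p\restr A$ and $q\restr A$, with $p\cup r\proves q$. Mutual domination is denoted by $\domeq$, the $\domeq$-class of $p$ by $\class p$, and the poset of classes by $\invtilde$. We say that $\otimes$ \emph{respects} $\doms$ if $q\doms q'$ always implies $p\otimes q\doms p\otimes q'$.
\end{defin}

The corresponding implication for the left factor always holds~\cite[Lemma~1.14]{invbar}. So, if $\otimes$ respects $\doms$, then $\invtilde$ is a partially ordered monoid, the \emph{domination monoid}. We use without mention that $\doms$ is transitive and that $\otimes$ is associative and preserves invariance~\cite{invbar}. Moreover, if $f,g$ are $U$-definable maps, then the pushforward $f_*p$ is invariant, $p\doms f_*p$, and $(f\times g)_*(p\otimes q)=f_*p\otimes g_*q$.

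From o-minimality we need the following. For the first three points, see~\cite{vdd}. The last one is due to Pillay~\cite{pillay}.

\begin{fact}\label{fact:omin}
Let $A\subseteq V$.
\begin{enumerate}
\item\label{o:cut} A $1$-type $s$ over $A$ is determined by its cut in $\dcl(A)$. Hence its realisations form a convex set and, if none of them lies in $\dcl(Aa)$, then $s\wort\tp(a/A)$.
\item\label{o:gen} If $c\in V^n$ is independent over $A$, then every $A$-definable set containing $c$ is a neighbourhood of $c$, and every $A$-definable function on $V^n$ is continuous at $c$.
\item\label{o:choice} If $\dcl(\emptyset)\ne\set0$, then every non-empty $A$-definable set has a point with coordinates in $\dcl(A)$.
\item\label{o:classes} An $A$-definable equivalence relation on $V^n$ has only finitely many classes with non-empty interior.
\end{enumerate}
\end{fact}
\begin{proof}[Proof of \textup{(\ref{o:classes})}]
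The union of the interiors of the classes is definable, so it is a finite union of cells. On each cell the classes are relatively open, so by definable connectedness each cell lies in a single class.
\end{proof}

\subsection{Dominated 1-types}
The results of this subsection are known, see~\cite[Lemmas~1.24, 1.25 and~1.29]{dominomin}, and we include their short proofs. The use of commutation comes from Simon's work on distality~\cite{simon}.

\begin{lemma}\label{lem:1types}
Let $p\in\invtypes(U)$, let $a\models p$, and let $s$ be a non-realised invariant $1$-type. The following are equivalent.
\begin{enumerate}
\item\label{t:real} $s$ is realised in $\dcl(Ua)$.
\item\label{t:dom} $p\doms s$.
\item\label{t:wort} $p\nwort s$.
\item\label{t:comm} $p(x)\otimes s(y)\ne s(y)\otimes p(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Point~(\ref{t:real}) says that $s=f_*p$ for a $U$-definable $f$, which gives~(\ref{t:dom}). It also gives~(\ref{t:comm}). Otherwise, pushing forward along $f$, we would get $s(z)\otimes s(y)=s(y)\otimes s(z)$. This type would be symmetric in $y,z$, although it contains exactly one of $y<z$ and $z<y$.

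Both products in~(\ref{t:comm}) extend $p\cup s$, so (\ref{t:comm}) implies~(\ref{t:wort}). By Fact~\ref{fact:omin}(\ref{o:cut}), (\ref{t:wort}) implies~(\ref{t:real}).

To see that (\ref{t:dom}) implies (\ref{t:wort}), let $r$ witness $p\doms s$ and suppose $p\cup s$ is complete. Then $p\cup s\proves r$, so $p\cup s_0\proves r$ for a small $s_0\subseteq s$. Take $u\in U$ realising $s_0$. Then $(a,u)\models p\cup r$, so $u\models s$, a contradiction.
\end{proof}

\begin{defin}
Let $X(\monster)$ be the set of classes of non-realised invariant $1$-types. For $p\in\invtypes(U)$, let $X(p)\coloneqq\set{\class s\in X(\monster): p\doms s}$.
\end{defin}

\begin{cor}\label{cor:X}
Let $p,q\in\invtypes(U)$, and let $s$ be a non-realised invariant $1$-type. Then $X(s)=\set{\class s}$, $X(p\otimes q)=X(p)\cup X(q)$, and $X(p)$ is finite.
\end{cor}
\begin{proof}
The first equality follows from Lemma~\ref{lem:1types}(\ref{t:real}) and exchange. In the second, $\supseteq$ holds because $p\otimes q$ dominates both factors. The reverse inclusion follows from Lemma~\ref{lem:1types}(\ref{t:comm}), since by associativity a type commuting with $p$ and $q$ commutes with $p\otimes q$.

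Let $a\models p$, and let $e_1,\ldots,e_m\in\dcl(Ua)$ realise pairwise inequivalent non-realised types $s_1,\ldots,s_m$. Suppose inductively that $(e_i,\ldots,e_1)$ realises $t_i\coloneqq s_i\otimes\ldots\otimes s_1$. As $\class{s_{i+1}}\notin X(t_i)$, Lemma~\ref{lem:1types} gives $e_{i+1}\notin\dcl(Ue_{\le i})$ and $s_{i+1}\wort t_i$, so $(e_{i+1},\ldots,e_1)\models t_{i+1}$. Thus the $e_i$ are independent over $U$, and $m\le\abs a$.
\end{proof}

\subsection{A criterion for domination}
\begin{defin}
A type $\tp(c/U)$ has \emph{small index} if the subgroup $U$ has index at most $\abs T$ in the additive group $\dcl(Uc)$.
\end{defin}

\begin{prop}\label{prop:criterion}
Let $p,q\in\invtypes(U)$. If $q$ has small index and $X(p)\supseteq X(q)$, then $p\doms q$.
\end{prop}
\begin{proof}
Fix $a\models p$ and $c=(c_1,\ldots,c_n)\models q\invext\dcl(Ua)$. For each $i\le n$, choose representatives for the cosets of $U$ in $\dcl(Uc_{<i})$, and write them as $g(c_{<i})$ with $g$ a $U$-definable function. Let $H$ be the set of all the resulting functions $x\mapsto x_i-g(x_{<i})$. Then $\abs H\le\abs T$.

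\begin{claim*}
If $h(c')\equiv_U h(c)$ for every $h\in H$, then $c'\models q$.
\end{claim*}
\begin{claimproof}
Suppose inductively that $c'_{<i}\equiv_U c_{<i}$. After moving $c'$ by an automorphism over $U$, we may assume $c'_{<i}=c_{<i}$. By hypothesis, $c'_i$ and $c_i$ compare in the same way with each $g(c_{<i})+u$, for $u\in U$. These elements exhaust $\dcl(Uc_{<i})$, so $c'_{\le i}\equiv_U c_{\le i}$.
\end{claimproof}

For $h\in H$, the type $h_*q$ is either realised in $U$ or has its class in $X(q)\subseteq X(p)$. By Lemma~\ref{lem:1types}, in both cases it is realised by $f_h(a)$ for some $U$-definable $f_h$. Choose a small $A\subseteq U$ over which $q$ is invariant and all the $h$ and $f_h$ are defined. We show that $r\coloneqq\tp(ac/A)$ witnesses $p\doms q$.

Let $(a',c')\models p\cup r$ and $h\in H$. Put $e\coloneqq f_h(a')$, and note that $e\equiv_U h(c)$. By the Claim, it is enough to show that $h(c')$ and $e$ compare in the same way with every $u\in U$. Both lie in the convex set $I$ of realisations of $\tp(h(c)/A)$, so this is clear for $u\notin I$.

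Let $u\in I$, and let $\lhd$ be the relation among $<$, $=$, $>$ for which $h(c)\lhd u$. Then $e\lhd u$. Since $u\equiv_A f_h(a)$ and $\tp(c/\dcl(Ua))$ is $A$-invariant, we also have $h(c)\lhd f_h(a)$. This is recorded in $r$, so $h(c')\lhd e$. By transitivity, $h(c')\lhd u$.
\end{proof}

\section{Orthogonality and short closure}\label{sec:orth}

\subsection{Preliminaries}
Fix an interval $R$ with distinct endpoints in $U\cup\set{\pm\infty}$. We add constants for its finite endpoints and for a positive element, which does not affect invariance, domination or products. The structure $\mathcal R(\monster)$ has universe $R(\monster)$ and a predicate for the trace of each $\emptyset$-definable set.

The set $R$ is stably embedded, by~\cite[Lemma~1.2]{pss}; see also~\cite[Lemma~2.3]{ps}. The following general property of stably embedded sets lets us regard $\invtildeof{\mathcal R(\monster)}$ as a subposet of $\invtilde$.

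\begin{fact}[{\cite[Proposition~2.3.31]{thesis}, \cite[Fact~1.1]{hm}}]\label{fact:emb}
Restriction is a bijection from the types in $\invtypes(U)$ concentrating on a power of $R$ to the invariant types of $\mathcal R(\monster)$. It preserves $\otimes$, and it preserves and reflects $\doms$.
\end{fact}

We write $R$ for $R(\monsterbis)$ and $\scl(A)\coloneqq\dcl(AR)$. A tuple is \emph{$\scl$-independent over $A$} if it is independent over $AR$.

\begin{remark}\label{rem:formula}
We have $e\in\scl(A)$ if and only if $e$ satisfies a formula $\exists z\in R^m\;(x=f(z))$, with $f$ an $A$-definable function. In particular, this depends only on $\tp(e/A)$.
\end{remark}

\subsection{Splitting a type}
The next two lemmas correspond to~\cite[Corollary~4.22 and Lemma~5.3]{aem}.

\begin{lemma}\label{lem:orth}
Let $c$ be $\scl$-independent over $A$, and let $b\equiv_A b'$ be tuples from $R$. Then $bc\equiv_A b'c$.
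\end{lemma}
\begin{proof}
Adding the coordinates of $c$ to $A$ one at a time, we may assume $\abs c=1$. By Remark~\ref{rem:formula}, $\tp(c/A)$ is not realised in $\dcl(Ab)\subseteq\scl(A)$. So $\tp(c/A)\wort\tp(b/A)$, by Fact~\ref{fact:omin}(\ref{o:cut}).
\end{proof}

\begin{lemma}\label{lem:split}
For every tuple $a$ there are a tuple $b$ from $R$ and a tuple $c$, $\scl$-independent over $U$, with $\dcl(Ua)=\dcl(Ubc)$.
\end{lemma}
\begin{proof}
Let $c$ be a maximal subtuple of $a$ that is $\scl$-independent over $U$. Then, for some $U$-definable $f$, the set $\set{z\in R^m: f(z,c)=a}$ is non-empty. By Fact~\ref{fact:omin}(\ref{o:choice}), it has a point $b$ in $\dcl(Ua)$.
\end{proof}

\subsection{Counting cosets}
\begin{lemma}\label{lem:index}
If $c$ is $\scl$-independent over $U$, then $\tp(c/U)$ has small index.
\end{lemma}
\begin{proof}
Let $n=\abs c$. Every element of $\dcl(Uc)$ has the form $f(c,d)$, where $f\colon V^{n+k}\to V$ is $\emptyset$-definable and $d\in U^k$ is independent over $\emptyset$. There are at most $\abs T$ such functions. So it suffices to fix $f$ and show that, as $d$ varies, $f(c,d)$ meets only finitely many cosets of $U$. Define a $c$-definable equivalence relation on $V^k$ by
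\[
y\approx y'\iff x\mapsto f(x,y)-f(x,y')\text{ is constant in a neighbourhood of }c.
\]

\begin{claim*}
If $d\in U^k$ is independent over $\emptyset$, then $y\approx d$ for all $y$ close enough to $d$.
\end{claim*}
\begin{claimproof}
The tuple $(c,d)$ is independent over $\emptyset$, so $f$ is continuous there. The subgroup $\scl(U)$ of $V$ contains an interval, hence is open. Therefore, for $y$ close enough to $d$, the coordinates of $y$ and the element $e\coloneqq f(c,y)-f(c,d)$ all lie in $\scl(U)$. The set
\[
\set{x\in V^n: f(x,y)-f(x,d)=e}
\]
is then definable over $\scl(U)$. It contains $c$, which is independent over $\scl(U)$, so it is a neighbourhood of $c$.
\end{claimproof}

By the Claim and Fact~\ref{fact:omin}(\ref{o:classes}), the independent tuples $d\in U^k$ fall into finitely many $\approx$-classes. Suppose $d\approx d'$ are two of them. The $U$-definable function $g(x)\coloneqq f(x,d)-f(x,d')$ takes the value $g(c)$ on a set with non-empty interior. By Fact~\ref{fact:omin}(\ref{o:classes}), applied to the fibres of $g$, the $U$-definable set of such values is finite. Hence $f(c,d)-f(c,d')=g(c)\in U$.
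\end{proof}

\section{The decomposition theorem}\label{sec:main}

\subsection{Short and long parts}
\begin{defin}
Let $\longpart(\monster)\subseteq X(\monster)$ be the set of classes of invariant $1$-types not realised in $\scl(U)$. For $p\in\invtypes(U)$, let
\[
\longpart(p)\coloneqq X(p)\cap\longpart(\monster).
\]
A \emph{splitting} of $p$ is a pair $(p_R,p_L)=(\tp(b/U),\tp(c/U))$, where $a\models p$ and $b,c$ satisfy the conclusion of Lemma~\ref{lem:split}.
\end{defin}

Both parts of a splitting are pushforwards of $p$, hence invariant and dominated by $p$. By Lemma~\ref{lem:orth}, $p_R\cup p_L$ is complete. It equals $\tp(bc/U)$, so it is domination-equivalent to $p$.

\begin{prop}\label{prop:order}
Let $p,q\in\invtypes(U)$ have splittings $(p_R,p_L)$ and $(q_R,q_L)$. Then $p\doms q$ if and only if $p_R\doms q_R$ and $\longpart(p)\supseteq\longpart(q)$.
\end{prop}
\begin{proof}
Assume $p\doms q$. The inclusion holds by transitivity. To get $p_R\doms q_R$ we cancel $p_L$, as in~\cite[Lemma~2.6]{hm}. Let $(b,c)\models p_R\cup p_L$, and let $\tp(bcb'/A)$ witness $p_R\cup p_L\doms q_R$. Suppose $(b_1,b_1')\models p_R\cup\tp(bb'/A)$. The tuples $b,b',b_1,b_1'$ are all from $R$, so Lemma~\ref{lem:orth}, applied over $U$ and over $A$, gives
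\[
b_1c\equiv_U bc\qquad\text{and}\qquad b_1cb_1'\equiv_A bcb'.
\]
Hence $b_1'\models q_R$. So $\tp(bb'/A)$ witnesses $p_R\doms q_R$.

Conversely, assume the two conditions. Then $p\doms p_R\doms q_R$. If $c\models q_L$, then $\dcl(Uc)\cap\scl(U)=U$ by exchange. By Lemma~\ref{lem:1types} and Remark~\ref{rem:formula}, it follows that
\[
X(q_L)\subseteq\longpart(q)\subseteq\longpart(p)\subseteq X(p).
\]
As $q_L$ has small index by Lemma~\ref{lem:index}, Proposition~\ref{prop:criterion} gives $p\doms q_L$. Now fix $a\models p$, and choose $b',c'$ such that $(a,b')$ and $(a,c')$ realise witnesses of $p\doms q_R$ and $p\doms q_L$. If the small set $A$ contains the parameters of both witnesses, then $\tp(ab'c'/A)$ witnesses $p\doms q_R\cup q_L$. Since $q_R\cup q_L\domeq q$, we are done.
\end{proof}

\begin{lemma}\label{lem:product}
In the same notation, $(p_R\otimes q_R,\,p_L\otimes q_L)$ is a splitting of $p\otimes q$.
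\end{lemma}
\begin{proof}
Let $(a,a')\models p\otimes q$. The $U$-definable maps that give the two splittings send $a$ to some $(b,c)$ and $a'$ to some $(b',c')$. Then $(b,b')\models p_R\otimes q_R$, $(c,c')\models p_L\otimes q_L$, and $\dcl(Uaa')=\dcl(Ubb'cc')$. It remains to check that $c$ is $\scl$-independent over $Uc'$; compare~\cite[Lemma~5.1]{aem}. If it is not, then $p_L\invext Uc'$ contains a formula $\exists z\in R^m\;(x_i=f(z,x_{<i},d))$, with $f$ a $\emptyset$-definable function and $d$ a tuple from $Uc'$. By invariance, $p_L$ contains the same formula with $d$ replaced by a tuple from $U$. This contradicts the $\scl$-independence of $c$ over $U$.
\end{proof}

\begin{thm}\label{thm:main}
The map $\Phi\colon\class p\mapsto(\class{p_R},\longpart(p))$ is an isomorphism of posets
\[
\invtilde\cong\invtildeof{\mathcal R(\monster)}\times(\pfin(\longpart(\monster)),\supseteq).
\]
If $\otimes$ respects $\doms$ in $\mathcal R(\monster)$, then it does so in $\monster$, and $\Phi$ is an isomorphism of monoids when the second factor is equipped with $\cup$.
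\end{thm}
\begin{proof}
The set $\longpart(p)$ is finite by Corollary~\ref{cor:X}. By Proposition~\ref{prop:order} and Fact~\ref{fact:emb}, $\Phi$ is independent of all choices and is an embedding of posets. By Lemma~\ref{lem:product} and Corollary~\ref{cor:X},
\begin{equation}\label{eq:prod}\tag{$*$}
\Phi(\class{p\otimes q})=\bigl(\class{p_R\otimes q_R},\ \longpart(p)\cup\longpart(q)\bigr).
\end{equation}

If an invariant type $t$ concentrates on a power of $R$, then we may take $t_R=t$, and $\longpart(t)=\emptyset$ by Lemma~\ref{lem:1types}. If $s$ is a long invariant $1$-type, then we may take as $s_R$ the type of the empty tuple, and $\longpart(s)=\set{\class s}$. So, for long $s_1,\ldots,s_m$, equation~\eqref{eq:prod} gives
\[
\Phi(\class{t\otimes s_1\otimes\ldots\otimes s_m})=\bigl(\class t,\set{\class{s_1},\ldots,\class{s_m}}\bigr).
\]
Hence $\Phi$ is surjective.

Suppose $\otimes$ respects $\doms$ in $\mathcal R(\monster)$, and let $q\doms q'$. Then $q_R\doms q'_R$, so $p_R\otimes q_R\doms p_R\otimes q'_R$. Also $\longpart(q)\supseteq\longpart(q')$. As $\Phi$ is an embedding of posets, \eqref{eq:prod} yields $p\otimes q\doms p\otimes q'$. Thus $\invtilde$ is a monoid, and \eqref{eq:prod} says that $\Phi$ preserves products.
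\end{proof}

\subsection{The linear reduct}
It remains to relate the second factor to $\monsterlin$. Here, and only here, we use a theorem on linear structures.

\begin{fact}[{\cite[Section~6]{lp}}]\label{fact:lp}
A linear o-minimal expansion of an ordered group is elementarily equivalent to a reduct of an ordered vector space over an ordered division ring.
\end{fact}

The first assertion below is~\cite[Corollary~2.24]{aem}.

\begin{thm}\label{thm:linear}
In $\monsterlin$ the product $\otimes$ respects $\doms$, and $\invtildeof{\monsterlin}\cong(\pfin(X(\monsterlin)),\cup,\supseteq)$. There is a surjective homomorphism of partially ordered monoids from $\invtildeof{\monsterlin}$ to $(\pfin(\longpart(\monster)),\cup,\supseteq)$.
\end{thm}
\begin{proof}
We first work in $\monsterlin$. The arguments of Section~\ref{sec:dom} use only the saturation of $\monster$, which passes to reducts.

We show that every type has small index. Passing to a $\dcl$-basis, it is enough to consider $\tp(c/U)$ with $c$ independent over $U$. The proof of Lemma~\ref{lem:index} applies once we verify its Claim. Given a $\emptyset$-definable $f$, let $W$ be the $\emptyset$-definable set of points with a box neighbourhood on which $f(x,y)-f(x,y')$ does not depend on $x$. Functions definable in an ordered vector space are piecewise affine~\cite[Chapter~1, \S7]{vdd}, and density is a first-order property, so $W$ is dense by Fact~\ref{fact:lp}. By Fact~\ref{fact:omin}(\ref{o:gen}), the independent tuple $(c,d)$ lies in $W$, which gives the Claim.

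By Proposition~\ref{prop:criterion} and transitivity, $p\doms q$ is now equivalent to $X(p)\supseteq X(q)$. Together with Corollary~\ref{cor:X}, this proves the first assertion.

The non-realised invariant $1$-types of $\monster$ and of $\monsterlin$ correspond to the same cuts in $U$, namely those with small cofinality on the left or small coinitiality on the right~\cite[Section~1.3]{dominomin}. By Lemma~\ref{lem:1types}(\ref{t:real}), two of them that are domination-equivalent in $\monsterlin$ remain so in $\monster$. We obtain a surjection $\sigma\colon X(\monsterlin)\to X(\monster)$, and $F\mapsto\sigma(F)\cap\longpart(\monster)$ is the required homomorphism.
\end{proof}

\end{document}
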